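\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\concat}{^{\frown}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{Prescribing the cardinalities of the models of a complete theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a complete first order theory, in a language of any size,
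whose smallest model has infinite cardinality $\kappa$. Then $T$ has
models in all cardinalities from $\kappa^{\aleph_0}$ on. A problem on
Miller's list asks whether, below the continuum, $T$ can have models in
every $\aleph_{2n}$ and in no $\aleph_{2n+1}$. We show that it can. If
$\kappa$ is below the first measurable cardinal, then every pattern of
existence and nonexistence between $\kappa$ and $\kappa^{\aleph_0}$
occurs for a superstable $T$, and the number of models in each of these
cardinalities can be any prescribed cardinal $\leq\kappa^{\aleph_0}$.
Consistently, totally transcendental theories do not suffice.
\end{abstract}

\maketitle

\section{The spectrum of a complete theory}

The L\"owenheim--Skolem theorems say nothing about cardinals smaller than
the size of the language. This paper is about the following question,
which is Problem 10.13 in Miller's list \cite{Miller}.

\begin{itemize}
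\item[($\star$)] Can it happen that $\aleph_\omega<2^{\aleph_0}$ and that
some complete first order theory has, for every $n<\omega$, a model of
size $\aleph_{2n}$ and no model of size $\aleph_{2n+1}$?
\end{itemize}

Some background will explain the form of the question.

$\ast$ By a theorem of Keisler, a theory with a model of infinite size
$\kappa$ has a model of every size $\lambda\geq\kappa^{\aleph_0}$,
whatever its language (see Corollary \ref{cor:upward}). So a theory as in
($\star$) can exist only if $\aleph_\omega<2^{\aleph_0}$.

$\ast$ A single gap is possible. By the Rabin--Keisler theorem
\cite{Rabin,Keisler}, if there is no measurable cardinal $\leq\kappa$,
then every proper elementary extension of $\kappa$, equipped with all
relations, has size at least $\kappa^{\aleph_0}$. The theory of this
structure is complete, and it has no model of size strictly between
$\kappa$ and $\kappa^{\aleph_0}$.

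$\ast$ If completeness is not required, then Mekler \cite{Mekler} showed
that anything can happen within the bounds set by these two theorems. An
incomplete theory can use a different completion for each cardinal. In
($\star$) this is not available. The model of size $\aleph_2$ must be
elementarily equivalent to a countable structure, and the theory of that
countable structure must exclude both $\aleph_1$ and $\aleph_3$.

\begin{defn}
For a theory $T$ and an infinite cardinal $\lambda$, let $I(T,\lambda)$ be
the number of models of $T$ of size $\lambda$, up to isomorphism. The
\emph{spectrum} of $T$ is the class of infinite $\lambda$ with
$I(T,\lambda)>0$.
\end{defn}

We will deal with the general form of the question.

\begin{itemize}
\item[($\star'$)] Which classes of cardinals are spectra of complete
theories?
\end{itemize}

Corollary \ref{cor:spectra} answers ($\star'$) for classes whose least
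element $\kappa$ is below the first measurable cardinal, and so for all
classes if there is no measurable. The only requirement is that the class
contain every $\lambda\geq\kappa^{\aleph_0}$. In particular, a theory as in
($\star$) exists whenever $\aleph_\omega<2^{\aleph_0}$. Both statements
come from Theorem \ref{thm:main}, which lists all the models of size
$<\kappa^{\aleph_0}$ of a certain superstable theory.

Section \ref{sec:prelim} collects what we need about ultrapowers and about
structures given by partial injections. An elementary extension of such a
structure is obtained by adding orbits, and in Section \ref{sec:orbits} we
control the sizes of these orbits. This does not yet answer ($\star$),
since one may add as many copies of an orbit as one likes. In Section
\ref{sec:small} we attach a fiber to each of certain pairs of points, so
that a second new orbit makes one of the fibers large, and we deduce the
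main results. Section \ref{sec:tt} shows that ``superstable'' cannot be
improved to ``totally transcendental'' in ZFC.

\section{Preliminaries}\label{sec:prelim}

\subsection{Iterated ultrapowers}

The next lemma is the usual iterated ultrapower construction, see
\cite[Section 6.5]{CK}. We write $U^n$ for the $n$-th Fubini power of an
ultrafilter $U$.

\begin{lem}\label{lem:iterate}
Let $M$ be a structure, $U$ a nonprincipal ultrafilter on a set
$J\subseteq M$, and $\lambda$ a cardinal such that
$|M^{J^n}/U^n|\leq\lambda$ for all $n<\omega$. Then $M$ has an elementary
extension of size $\lambda$.
\end{lem}

\begin{proof}
For finite $u\subseteq\lambda$, let $U_u$ be the Fubini power of $U$ on
$J^u$, with the coordinates taken in increasing order. If $u\subseteq v$,
the projection $J^v\to J^u$ sends $U_v$ to $U_u$. So the ultrapowers
$M^{J^u}/U_u$ form a directed system of elementary embeddings. Its limit is
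an elementary extension of $M$ of size at most $\lambda$. Each
$\alpha<\lambda$ gives an element of the limit, represented by the
$\alpha$-th coordinate function. These elements are distinct, because the
diagonal of $J^2$ is not in $U^2$.
\end{proof}

Taking $J$ countable, we get Keisler's theorem.

\begin{cor}\label{cor:upward}
If $\kappa$ is in the spectrum of $T$, then so is every
$\lambda\geq\kappa^{\aleph_0}$.
\end{cor}

Measurable cardinals enter through the following standard fact.

\begin{fact}\label{fact:ulam}\cite[Section 4.2]{CK}
Suppose that there is no measurable cardinal $\leq\kappa$, and that $U$ is
a nonprincipal ultrafilter on a set $J$ of size $\kappa$. Then there is a
function $m:J\to\omega$ such that $m^{-1}(n)\notin U$ for all $n<\omega$.
\end{fact}

\subsection{Systems of partial injections}

\begin{defn}
A \emph{system} is a pair $\D=(D,\Phi)$, where $D$ is an infinite set and
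$\Phi$ is a set of partial injections from $D$ to $D$ which contains the
identity and all finite partial injections, and is closed under
composition and inverse. We regard $\D$ as a structure with one binary
relation symbol for the graph of each $\varphi\in\Phi$. A set
$A\subseteq D$ is \emph{named} if the identity map of $A$ belongs to
$\Phi$.
\end{defn}

Let $N\models\Th(\D)$. For a named set $A$ we write $A^N$ for its
interpretation in $N$. All singletons are named, so $N$ is an elementary
extension of $\D$ in a unique way. We call the elements of $D$
\emph{standard}, and the other elements of $N$ \emph{new}. The type of a
new element is not algebraic.

Each $\varphi\in\Phi$ is interpreted in $N$ as a partial injection, which
we also denote by $\varphi$, and these interpretations respect composition
and inverse. So $N$ is partitioned into the \emph{orbits}
\[
\Phi x=\{\varphi(x)\mid\varphi\in\Phi,\ \varphi(x)\text{ is defined}\},
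\]
and no basic relation holds between elements of different orbits. The set
$D$ is one orbit. The others are the \emph{new orbits}.

Systems are mutually algebraic structures in the sense of Laskowski
\cite{Laskowski}, and the following is a special case of the basic theory
of such structures. We include the short proof.

\begin{lem}\label{lem:systems}
Let $N$ and $N'$ be models of $\Th(\D)$.
\begin{enumerate}
\item If $x\in N$ and $x'\in N'$ have the same type, then
$\varphi(x)\mapsto\varphi(x')$ is an isomorphism from $\Phi x$ onto
$\Phi x'$.
\item If $A\subseteq N$ and $A'\subseteq N'$ are unions of orbits which
contain $D$, then every isomorphism $A\to A'$ is an elementary map.
\item If $A\subseteq N$ is a union of orbits which contains $D$, then
$A\prec N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\varphi,\psi,\chi\in\Phi$, the statements ``$\varphi(v)$ is
defined'' and ``$\chi(\varphi(v))=\psi(v)$'' are formulas in $v$.

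(2) Let $\mu=|A|+|\Phi|$. Passing to elementary extensions, we may assume
that $N$ and $N'$ are $\mu^+$-saturated. It is enough to see that the
isomorphisms $f:C\to C'$, where $C$ and $C'$ are unions of orbits of size
$\leq\mu$ containing $D$, form a back and forth system. If
$x\in N\setminus C$, then its type is not algebraic, so it is realized by
some $x'\in N'\setminus C'$. The orbits of $x$ and $x'$ are disjoint from
$C$ and $C'$ respectively, and by (1) we can extend $f$ to $C\cup\Phi x$.
The other direction is symmetric.

(3) We may assume that $N$ is $|A|^+$-saturated. Suppose that
$N\models\chi(x,\bar a)$, where $\bar a$ is from $A$ and $x\notin A$. Let
$x'\in N$ realize an extension of $\tp(x/D)$ to $A$ which is finitely
satisfiable in $D$. Then $x'\notin D$ because $x\notin D$, and
$x'\notin A\setminus D$ by finite satisfiability. By (1) and (2),
$\tp(x/A)=\tp(x'/A)$. So $\chi(v,\bar a)$ has a solution in $D$, and the
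Tarski--Vaught test applies.
\end{proof}

\section{Prescribing the orbits}\label{sec:orbits}

In this section and in Section \ref{sub:theory}, we fix an infinite
cardinal $\kappa$ such that there is no measurable cardinal $\leq\kappa$,
and we put $\theta=\kappa^{\aleph_0}$.

In the Rabin--Keisler theorem, $\theta$ many functions take distinct values
at any given new element. We use functions of the same kind, but we keep
only those which respect a chosen family of branches of the tree
$\kappa^{<\omega}$.

\begin{prop}\label{prop:orbits}
Let $\langle\lambda_i\mid i\in I\rangle$ be a family of cardinals with
$|I|\leq\theta$ and $\kappa\leq\lambda_i\leq\theta$. There is a system
$\D=(D,\Phi)$ with $|D|=\kappa$, and there are named sets $S$, $S_n$
$(n<\omega)$ and $P_i$ $(i\in I)$, such that the following hold for every
$N\models\Th(\D)$.
\begin{enumerate}
\item The set $S$ is the disjoint union of the sets $S_n$. Each $P_i$ is a
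countably infinite subset of $S$. The sets $P_i\cap S_n$ are finite, and so
are the sets $P_i\cap P_j$ for $i\neq j$.
\item If $x\in P_i^N$ is new, then $|\Phi x|=\lambda_i$ and
$\Phi x\cap S^N=\{x\}$. The isomorphism type of the pointed structure
$(\Phi x,x)$ depends only on $i$, and not on $N$ or $x$.
\item A new orbit of $N$ which meets none of the sets $P_i^N$ has size at
least $\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D$ be the set of nonempty finite sequences of ordinals $<\kappa$.
There are $\theta$ sequences in $\kappa^\omega$ which begin with $0$, and
$\theta$ which begin with $1$. So we can choose pairwise disjoint sets
$Y_i\subseteq\kappa^\omega$ with $|Y_i|=\lambda_i$, such that exactly one
member $\eta_i$ of $Y_i$ begins with $0$. Let
\[
X_i=\{\langle\alpha\rangle\concat\eta\mid\alpha<\kappa,\ \eta\in Y_i\},
\qquad X=\bigcup_{i\in I}X_i,
\qquad\xi_i=\langle0\rangle\concat\eta_i .
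\]
The sets $X_i$ are pairwise disjoint, and $|X_i|=\lambda_i$.

Say that a partial injection $\varphi$ of $D$ \emph{respects the branches}
if, for every $i\in I$ and $\xi\in X_i$, one of the following holds:
\begin{itemize}
\item $\xi\rest n\notin\dom\varphi$ for all large $n$;
\item there is $\xi'\in X_i$ such that $\varphi(\xi\rest n)=\xi'\rest n$
for all large $n$.
\end{itemize}
This property is preserved under composition, and it holds for the
identity and for finite maps. Let $\Phi$ be the set of all $\varphi$ such
that both $\varphi$ and $\varphi^{-1}$ respect the branches. Then
$\D=(D,\Phi)$ is a system. A set is named iff its characteristic function
is eventually constant along every $\xi\in X$.

Let $S$ be the set of $d\in D$ of length at least $2$ with $d(0)=d(1)=0$.
Let $S_n$ be the set of elements of $S$ of length $n$, and let
$P_i=\{\xi_i\rest n\mid n\geq2\}$. Two distinct branches have only finitely
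many common initial segments, so all these sets are named and (1) holds.

We turn to (2). For $\xi\in X_i$, let $\tau_\xi$ be the map with domain
$P_i$ given by $\tau_\xi(\xi_i\rest n)=\xi\rest n$. Its domain has infinite
intersection only with the branch $\xi_i$, and its range only with the
branch $\xi$, so $\tau_\xi\in\Phi$. Let $x\in P_i^N$ be new, and put
$x_\xi=\tau_\xi(x)$. A formula which holds of all but finitely many
elements of $P_i$ holds of $x$. This has three consequences.
\begin{itemize}
\item If $\xi\neq\xi'$, then $x_\xi\neq x_{\xi'}$.
\item If $\xi\rest n\notin\dom\varphi$ for all large $n$, then
$\varphi(x_\xi)$ is undefined.
\item If $\varphi(\xi\rest n)=\xi'\rest n$ for all large $n$, then
$\varphi(x_\xi)=x_{\xi'}$.
\end{itemize}
Since $x=x_{\xi_i}$, the map $\xi\mapsto x_\xi$ is a bijection from $X_i$
onto $\Phi x$, and the structure which it induces on $X_i$ does not depend
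on $N$ or $x$. Also $x_\xi\in S^N$ iff $\xi(0)=\xi(1)=0$ iff $\xi=\xi_i$.
This proves (2).

For (3), let $x\in N$ be a new element whose orbit meets no $P_i^N$.

\begin{claim}\label{claim:level}
There is a function $\ell:D\to\omega$ which is eventually constant along
every $\xi\in X$, so that each set $\ell^{-1}(n)$ is named, and such that
$x\notin(\ell^{-1}(n))^N$ for all $n<\omega$.
\end{claim}

\begin{proof}[Proof of claim]
For $k<\omega$, define $c_k:D\to\kappa\cup\{*\}$ by $c_k(d)=d(k)$ if this is
defined, and $c_k(d)=*$ otherwise. The function $c_k$ is eventually
constant along every branch. Hence $c_k^{-1}(Z)$ is named for every
$Z\subseteq\kappa\cup\{*\}$, and
\[
U_k=\{Z\subseteq\kappa\cup\{*\}\mid x\in(c_k^{-1}(Z))^N\}
\]
is an ultrafilter. If some $U_k$ is nonprincipal, take $m$ as in Fact
\ref{fact:ulam} and let $\ell=m\circ c_k$.

So assume that each $U_k$ is principal, say $\{\zeta(k)\}\in U_k$. Then
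$x\in C_n^N$ for all $n$, where
\[
C_n=\{d\in D\mid c_k(d)=\zeta(k)\text{ for all }k\leq n\}.
\]
If $\zeta(n)=*$ for some $n$, then $|C_n|\leq1$, and $x$ would be standard.
Hence $\zeta\in\kappa^\omega$. Let $\ell_0(d)$ be the length of the longest
common initial segment of $d$ and $\zeta$. Then $\ell_0$ is eventually
constant along every branch other than $\zeta$, and
$\ell_0^{-1}(n)\cap C_n=\emptyset$. If $\zeta\notin X$, we can take
$\ell=\ell_0$.

Finally, suppose that $\zeta\in X_i$, and let
$Q=\{\zeta\rest n\mid n\geq2\}$ be the range of $\tau_\zeta$. Then
$x\notin Q^N$, as otherwise $\tau_\zeta^{-1}(x)\in P_i^N$. Let $\ell$ be
$0$ on $Q$ and equal to $\ell_0$ elsewhere. Now $\ell$ is eventually
constant along every branch. The set $\ell^{-1}(n)$ is disjoint from
$C_n\setminus Q$, and $x\in(C_n\setminus Q)^N$.
\end{proof}

Fix such an $\ell$, and a bijection
$e:\kappa\times\kappa^{<\omega}\to\kappa$. For $z\in\kappa^\omega$ and
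$d=\langle\alpha\rangle\concat s\in D$, let
\[
\varphi_z(d)=\langle e(\alpha,z\rest\ell(d))\rangle\concat s .
\]
Since $\alpha$ and $s$ can be read off from $\varphi_z(d)$, the map
$\varphi_z$ is an injection defined on all of $D$.

\begin{claim}
$\varphi_z\in\Phi$.
\end{claim}

\begin{proof}[Proof of claim]
Let $\eta\in Y_i$ and $\alpha<\kappa$, and let $n$ be the eventual value of
$\ell$ along $\xi=\langle\alpha\rangle\concat\eta\in X_i$. Then
$\xi'=\langle e(\alpha,z\rest n)\rangle\concat\eta$ is in $X_i$, and
$\varphi_z(\xi\rest k)=\xi'\rest k$ for all large $k$. So $\varphi_z$
respects the branches.

For the inverse, write an arbitrary member of $X_i$ as
$\xi''=\langle e(\alpha,t)\rangle\concat\eta$, and let $\xi$ and $n$ be as
above. The only possible preimage of $\xi''\rest k$ is $\xi\rest k$, and it
is a preimage iff $t=z\rest\ell(\xi\rest k)$. For large $k$ this condition
reads $t=z\rest n$. So either $\varphi_z^{-1}(\xi''\rest k)=\xi\rest k$ for
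all large $k$, or $\varphi_z^{-1}(\xi''\rest k)$ is undefined for all large
$k$.
\end{proof}

If $z\rest n\neq z'\rest n$, then $\varphi_z(d)\neq\varphi_{z'}(d)$ for
every $d$ outside $\ell^{-1}(0)\cup\dots\cup\ell^{-1}(n-1)$. This is a
first order statement, so $\varphi_z(x)\neq\varphi_{z'}(x)$ by Claim
\ref{claim:level}. Hence $|\Phi x|\geq\theta$.
\end{proof}

For the family consisting of the single cardinal $\theta$, we get a version
of the Rabin--Keisler theorem.

\begin{cor}\label{cor:fiber}
There is a system $\R=(R,\Psi)$ with $|R|=\kappa$, and a countably infinite
named set $P\subseteq R$, such that:
\begin{enumerate}
\item Every model of $\Th(\R)$ with a new element has size at least
$\theta$.
\item If $x$ and $x'$ are new elements of $P$ in two models of $\Th(\R)$,
then $(\Psi x,x)\cong(\Psi x',x')$.
\end{enumerate}
\end{cor}

Clause (2) fails when all subsets of $R$ are named, and it is the reason we
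do not use the Rabin--Keisler structure itself.

\section{On the existence of small models}\label{sec:small}

In Section \ref{sub:theory} we construct the theory and find its small
models. In Section \ref{sub:spectra} we answer ($\star$) and ($\star'$).

\subsection{A theory which allows only one new orbit}\label{sub:theory}

Assume that $\kappa<\theta$. Fix a family
$\langle\lambda_i\mid i\in I\rangle$ with $|I|\leq\theta$ and
$\kappa\leq\lambda_i<\theta$. Let $\D$, $S$, $S_n$ and $P_i$ be given by
Proposition \ref{prop:orbits}. Let $\R$ and $P$ be given by Corollary
\ref{cor:fiber}, and enumerate $P=\{r_n\mid n<\omega\}$ without
repetitions.

For an element $a$ of $S$ in a model of $\Th(\D)$, define its
\emph{length} by $\lh(a)=n$ if $a$ lies in $S_n$, and $\lh(a)=\infty$ if
there is no such $n$. By Proposition \ref{prop:orbits} (1), standard
elements of $S$ have finite length, and new elements of $P_i$ have infinite
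length.

A type of pairs which has to be omitted is a familiar way to bound the size
of a model; see for instance Laskowski's superstable example in \cite{KS}.
Our type says that $a$ and $b$ are distinct elements of $S$ of infinite
length. We arrange that a model which realizes it has size at least
$\theta$.

\begin{defn}\label{def:T}
The language $L$ is relational. It consists of two unary predicates $B$ and
$F$, disjoint copies of the languages of $\D$ and $\R$, and symbols for the
graphs of two functions $\pi$ and $\sigma$. The theory $T$ says:
\begin{enumerate}
\item[(T1)] The universe is the disjoint union of $B$ and $F$. The
relations from $\Phi$ hold only within $B$, and with these relations $B$ is
a model of $\Th(\D)$.
\item[(T2)] $\pi$ is a function from $F$ to $S\times S$. The relations from
$\Psi$ hold only within the fibers $F_{a,b}=\pi^{-1}(a,b)$, and with these
relations each fiber is a model of $\Th(\R)$.
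\item[(T3)] $\sigma$ is a function on $S\times S$, and $\sigma(a,b)$ is an
element of $F_{a,b}$ which lies in $P$.
\item[(T4)] $\sigma(a,a)$ is the element $r_0$ of its fiber. For $a\neq b$
and $n<\omega$, $\sigma(a,b)$ is the element $r_n$ of its fiber iff
$\min(\lh(a),\lh(b))=n$.
\end{enumerate}
\end{defn}

For each $n$, the condition in (T4) is expressed by a first order sentence
which mentions $S_0,\dots,S_n$. In any model of $T$, (T3) and (T4) give
\begin{equation}\label{eq:new}
\sigma(a,b)\text{ is new in its fiber}\iff
a\neq b\text{ and }\lh(a)=\lh(b)=\infty .
\end{equation}

Suppose that $E\models\Th(\D)$ and that at most one element of $S^E$ has
infinite length. Let $\widehat E$ be obtained from $E$ by attaching a copy
of $\R$ to each pair from $S^E$, with $\sigma$ defined by (T4). Then
$\widehat E\models T$. In particular $\widehat\D\models T$.

\begin{defn}
A subset $A$ of a model $N\models T$ is \emph{closed} if:
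\begin{itemize}
\item $A\cap B^N$ is a union of orbits which contains $D$;
\item $A$ meets $F_{a,b}$ only if $a,b\in A$;
\item for $a,b\in A\cap S^N$, the set $A\cap F_{a,b}$ is a union of orbits
of $F_{a,b}$ which contains the standard orbit and $\sigma(a,b)$.
\end{itemize}
\end{defn}

Below, the \emph{$\Phi$-type} of an element of $B^N$ is its type in the
structure $B^N\models\Th(\D)$. The \emph{$\Psi$-type} of an element of a
fiber is its type in that fiber.

\begin{lem}\label{lem:extend}
Let $f:A\to A'$ be an isomorphism between closed subsets of models $N$ and
$N'$ of $T$. Let $c\in N\setminus A$ and $c'\in N'\setminus A'$, and assume
one of the following.
\begin{enumerate}
\item $c\in B^N$ and $c'\in B^{N'}$ have the same $\Phi$-type.
\item For some $a,b\in A\cap S^N$, $c\in F_{a,b}$ and
$c'\in F_{f(a),f(b)}$, and they have the same $\Psi$-type.
\end{enumerate}
Then $f$ extends to an isomorphism between closed sets of size at most
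$|A|+|L|$ which takes $c$ to $c'$.
\end{lem}

\begin{proof}
In both cases the orbits of $c$ and $c'$ are disjoint from $A$ and $A'$
respectively, and by Lemma \ref{lem:systems} (1) they are isomorphic by a
map taking $c$ to $c'$. Let $g$ be the union of this map and $f$. In case
(2), the domain and range of $g$ are closed, and we are done.

In case (1), consider a pair $(a,b)$ from $S^N\cap\dom g$ whose entries are
not both in $A$. Let $K_{a,b}$ be the union of the standard orbit of
$F_{a,b}$ and the orbit of $\sigma(a,b)$. Define $K_{g(a),g(b)}\subseteq N'$
in the same way. The map $g$ preserves equality and lengths. So by (T4) and
\eqref{eq:new}, the elements $\sigma(a,b)$ and $\sigma(g(a),g(b))$ are
either the same $r_n$ in their respective fibers, or are both new elements
of $P$. Using Corollary \ref{cor:fiber} (2) in the second case, we get an
isomorphism $K_{a,b}\to K_{g(a),g(b)}$ which takes $\sigma(a,b)$ to
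$\sigma(g(a),g(b))$. No basic relation connects two different fibers, so
the union of $g$ with all these maps is an isomorphism between closed sets.

Every orbit has size at most $|L|$, and this gives the bound on the size.
\end{proof}

\begin{prop}\label{prop:complete}
Every isomorphism between closed subsets of models of $T$ is an elementary
map. The theory $T$ is complete and superstable.
\end{prop}

\begin{proof}
Let $f:A\to A'$ be an isomorphism between closed subsets of $N$ and $N'$,
and let $\mu=|A|+|L|$. Closed sets remain closed in elementary extensions,
so we may assume that $N$ and $N'$ are $\mu^+$-saturated. We check that the
isomorphisms between closed sets of size $\leq\mu$ form a back and forth
system. Let $g:C\to C'$ be one of them, and let $c\in N\setminus C$.

If $c\in B^N$, then $c$ is new, so its $\Phi$-type is not algebraic and is
realized in $B^{N'}\setminus C'$. Lemma \ref{lem:extend} (1) extends $g$ to
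$c$. If $c\in F_{a,b}$, then by the previous case we may assume that
$a,b\in C$. If $c$ is still not in $C$, it is new in its fiber, so its
$\Psi$-type is realized in $F_{g(a),g(b)}\setminus C'$. Now Lemma
\ref{lem:extend} (2) applies. The other direction is symmetric, and so $f$
is elementary.

In any model of $T$, take $D$ together with the standard orbits of the
fibers over standard pairs. By (T4), this is a closed set isomorphic to
$\widehat\D$. Hence $T$ is complete.

For superstability, work in a monster model and let $\lambda\geq2^{|L|}$.
Every set of size $\leq\lambda$ is contained in a closed set of size
$\leq\lambda$. Let $A$ be such a closed set. By Lemma \ref{lem:extend} and
the first part of the proposition, the type over $A$ of an element of
$B\setminus A$ is determined by its $\Phi$-type. So over any set of size
$\leq\lambda$ there are at most $\lambda$ types of elements of $B$, and
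hence at most $\lambda$ types of pairs from $B$. In the same way, for
$a,b\in A\cap S$, the type over $A$ of an element of $F_{a,b}\setminus A$
is determined by its $\Psi$-type. Thus over a set of size $\leq\lambda$,
each of the at most $\lambda$ possible types of $\pi(c)$ leaves at most
$\lambda$ possibilities for the type of $c\in F$. So $T$ is
$\lambda$-stable for every $\lambda\geq2^{|L|}$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\kappa$ be an infinite cardinal such that
$\kappa<\kappa^{\aleph_0}$ and there is no measurable cardinal
$\leq\kappa$. Let $\langle\lambda_i\mid i\in I\rangle$ be a family of
cardinals with $|I|\leq\kappa^{\aleph_0}$ and
$\kappa\leq\lambda_i<\kappa^{\aleph_0}$. Then there is a complete
superstable theory $T$, in a language of size at most $2^\kappa$, with
pairwise nonisomorphic models $M$ and $M_i$ $(i\in I)$ such that:
\begin{enumerate}
\item $|M|=\kappa$ and $|M_i|=\lambda_i$.
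\item Every model of $T$ of size $<\kappa^{\aleph_0}$ is isomorphic to $M$
or to some $M_i$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T$ be as in Definition \ref{def:T}. Its language has size at most
$2^\kappa$, and it is complete and superstable by Proposition
\ref{prop:complete}. Let $M=\widehat\D$, so $|M|=\kappa$.

For $i\in I$, the set $P_i$ is infinite, so it has a new element $x_i$ in
some elementary extension of $\D$. Let $E_i=D\cup\Phi x_i$. By Lemma
\ref{lem:systems} (3), $E_i\models\Th(\D)$. By Proposition
\ref{prop:orbits} (2), $|E_i|=\lambda_i$ and $x_i$ is the only new element
of $S^{E_i}$. So $M_i=\widehat{E_i}$ is defined, and it is a model of $T$
of size $\lambda_i$. If $j\neq i$, then $P_j\subseteq S$ and $P_i\cap P_j$
is finite, so $P_j$ has no new element in $M_i$. Hence $M$ and the models
$M_i$ are pairwise nonisomorphic.

Now let $N\models T$ have size $<\theta$. By Corollary \ref{cor:fiber} (1),
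no fiber of $N$ has a new element. By \eqref{eq:new}, at most one element
of $S^N$ has infinite length. Since each fiber is a copy of $\R$ and
$\sigma$ is given by (T4), we get $N\cong\widehat E$ for $E=B^N$.

By Proposition \ref{prop:orbits} (3), every new orbit of $E$ meets some
$P_i^E$, so it contains an element of $S^E$ of infinite length. Therefore
$E$ has at most one new orbit. If it has none, then $N\cong M$. If it has
one, and this orbit meets $P_i^E$, then $E\cong E_i$ by Proposition
\ref{prop:orbits} (2), and so $N\cong M_i$.
\end{proof}

\subsection{The possible spectra}\label{sub:spectra}

\begin{cor}\label{cor:numbers}
Let $\kappa$ be as in Theorem \ref{thm:main}. For each cardinal $\lambda$
with $\kappa\leq\lambda<\kappa^{\aleph_0}$, let $h(\lambda)$ be a finite or
infinite cardinal $\leq\kappa^{\aleph_0}$, and assume that $h(\kappa)\geq1$.
Then there is a complete superstable theory $T$ with no model of size
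$<\kappa$, such that $I(T,\lambda)=h(\lambda)$ for all these $\lambda$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to a family in which each $\lambda>\kappa$
occurs $h(\lambda)$ times and $\kappa$ occurs $\nu$ times, where
$1+\nu=h(\kappa)$. There are at most $\kappa^{\aleph_0}$ cardinals below
$\kappa^{\aleph_0}$, so the family has at most $\kappa^{\aleph_0}$ members.
\end{proof}

For example, any set of infinite cardinals below the continuum is exactly
the set of infinite $\lambda<2^{\aleph_0}$ in which some complete theory
with a countable model is categorical. We can now answer ($\star'$).

\begin{cor}\label{cor:spectra}
Let $\mathcal X$ be a nonempty class of infinite cardinals with least
element $\kappa$, and suppose that there is no measurable cardinal
$\leq\kappa$. The following are equivalent:
\begin{enumerate}
\item $\mathcal X$ is the spectrum of a complete superstable theory.
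\item $\mathcal X$ is the spectrum of a first order theory.
\item $\mathcal X$ contains every cardinal $\geq\kappa^{\aleph_0}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) $\Rightarrow$ (2) is trivial, and (2) $\Rightarrow$ (3) is Corollary
\ref{cor:upward}.

(3) $\Rightarrow$ (1): If $\kappa=\kappa^{\aleph_0}$, take the theory of
$\kappa$ distinct constants. Otherwise, apply Corollary \ref{cor:numbers}
with $h(\lambda)=1$ for $\lambda\in\mathcal X$ and $h(\lambda)=0$ for
$\lambda\notin\mathcal X$. The cardinals $\geq\kappa^{\aleph_0}$ are in the
spectrum by Corollary \ref{cor:upward}.
\end{proof}

With $\kappa=\aleph_0$, we get a positive answer to ($\star$).

\begin{cor}\label{cor:miller}
If $\aleph_\omega<2^{\aleph_0}$, then there is a complete superstable
theory which, for every $n<\omega$, has exactly one model of size
$\aleph_{2n}$ and no model of size $\aleph_{2n+1}$.
\end{cor}

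\begin{rem}
Above a measurable cardinal there are further restrictions. Suppose that
$\mu<\kappa$, where $\mu$ is measurable and $\kappa=\sup_k\kappa_k$ is a
strong limit cardinal of cofinality $\omega$, with $\kappa_k<\kappa$. Let
$U$ be a countably complete nonprincipal ultrafilter on $\mu$. Each $U^n$
is countably complete, so every function $\mu^n\to\kappa$ agrees modulo
$U^n$ with a function into some $\kappa_k$. Hence
$|\kappa^{\mu^n}/U^n|\leq\sum_k\kappa_k^{\mu}=\kappa$. By Lemma
\ref{lem:iterate}, a spectrum which contains $\kappa$ contains all larger
cardinals. So the equivalence in Corollary \ref{cor:spectra} fails for such
a $\kappa$ if $\kappa^{\aleph_0}>\kappa^+$.
\end{rem}

\section{On totally transcendental theories}\label{sec:tt}

A complete theory is \emph{totally transcendental} if none of its models
contains an infinite binary tree of nonempty definable sets, in which each
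set contains its two successors and these are disjoint. We show that for
such theories a gap in the spectrum has a combinatorial consequence, which
does not follow from the continuum being large. We need the existence of
atomic models, which goes back to Morley and holds for languages of any
size.

\begin{fact}\label{fact:atomic}\cite[Chapter IV]{Shelah}
If $T$ is totally transcendental and $A$ is a subset of its monster model,
then there is a model $N\supseteq A$ in which the type over $A$ of every
finite tuple is isolated.
\end{fact}

Let $\lambda$ be a regular cardinal. Two functions with domain $\lambda$
are \emph{eventually different} if the set on which they agree is bounded
in $\lambda$.

\begin{prop}\label{prop:tt}
Let $\lambda$ be an infinite regular cardinal, and suppose that every
family of pairwise eventually different functions $\lambda\to\lambda$ has
size at most $\lambda^+$. If $T$ is totally transcendental, then every
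model of $T$ of size $\lambda$ has an elementary extension of size
$\lambda^+$.
\end{prop}

\begin{proof}
It is enough to show that every $N\models T$ of size $\lambda$ has a proper
elementary extension of size at most $\lambda^+$. Indeed, we can then build
a strictly increasing continuous elementary chain, which reaches size
$\lambda^+$ after at most $\lambda^+$ steps.

Since there is no binary tree of definable sets, there is a definable
$Z\subseteq N$ of size $\lambda$ which is not the union of two disjoint
definable sets of size $\lambda$. Enumerate
$Z=\{b_\alpha\mid\alpha<\lambda\}$ without repetitions. As $\lambda$ is
regular, the formulas over $N$ which hold of $b_\alpha$ for all large
$\alpha$ form a complete type $q$, and $q$ is not realized in $N$. Let
$b\models q$, and let $N'$ be given by Fact \ref{fact:atomic} for
$A=N\cup\{b\}$.

\begin{claim}
For each $n\geq1$, there are at most $\lambda^+$ isolated $n$-types over
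$A$.
\end{claim}

\begin{proof}[Proof of claim]
For such a type $p$, choose a formula $\chi_p(\bar y,v)$ over $N$ such that
$\chi_p(\bar y,b)$ isolates $p$. Then $\exists\bar y\,\chi_p(\bar y,v)\in q$.
So there is a function $f_p:\lambda\to N^n$ with
$N\models\chi_p(f_p(\alpha),b_\alpha)$ for all large $\alpha$. If
$p\neq p'$, then
$\neg\exists\bar y\,(\chi_p(\bar y,v)\wedge\chi_{p'}(\bar y,v))\in q$, and
so $f_p$ and $f_{p'}$ are eventually different. Since $|N^n|=\lambda$, the
claim follows from the assumption on $\lambda$.
\end{proof}

For each finite tuple $\bar c$ from $N'$, and each type of the form
$\tp(\bar c d/A)$ with $d\in N'$, choose one such $d$. All these types are
isolated, so at most $\lambda^+$ elements are chosen for each $\bar c$. The
closure of $A$ under these choices has size at most $\lambda^+$. By the
Tarski--Vaught test it is an elementary submodel of $N'$, and it contains
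$N$ properly.
\end{proof}

The next lemma is a well known argument from Baumgartner's work on almost
disjoint sets \cite{Baumgartner}.

\begin{lem}\label{lem:ccc}
Assume GCH. Let $\mathbb P$ be a ccc forcing notion and let $\lambda$ be an
uncountable regular cardinal. Then $\mathbb P$ forces that every family of
pairwise eventually different functions $\lambda\to\lambda$ has size at
most $\lambda^+$.
\end{lem}

\begin{proof}
Suppose that a condition $p$ forces
$\langle\dot f_i\mid i<\lambda^{++}\rangle$ to be pairwise eventually
different. For $i<j$, the least ordinal from which on $\dot f_i$ and
$\dot f_j$ differ has only countably many possible values below $p$. So
there is $\gamma_{ij}<\lambda$ such that $p$ forces
$\dot f_i(\alpha)\neq\dot f_j(\alpha)$ for all $\alpha\geq\gamma_{ij}$. By
the Erd\H{o}s--Rado theorem $(2^\lambda)^+\to(\lambda^+)^2_\lambda$, there
are $\gamma<\lambda$ and $H\subseteq\lambda^{++}$ of size $\lambda^+$ such
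that $\gamma_{ij}=\gamma$ for all $i<j$ in $H$. Then $p$ forces that
$i\mapsto\dot f_i(\gamma)$ is an injection from $H$ into $\lambda$. This is
impossible, as $\mathbb P$ preserves cardinals.
\end{proof}

\begin{cor}
If ZFC is consistent, then it is consistent that
$\aleph_\omega<2^{\aleph_0}$ and that every totally transcendental theory
with a model of uncountable regular size $\lambda$ has a model of size
$\lambda^+$. In this situation there is a superstable theory as in
$(\star)$, but no totally transcendental one.
\end{cor}

\begin{proof}
Add $\aleph_{\omega+1}$ Cohen reals to a model of GCH. Cardinals and
cofinalities are preserved, and Lemma \ref{lem:ccc} and Proposition
\ref{prop:tt} give the first statement. For the second, use Corollary
\ref{cor:miller} and the first statement with $\lambda=\aleph_2$.
\end{proof}

\begin{problem}
Is it consistent that there is a totally transcendental theory as in
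($\star$)? By Proposition \ref{prop:tt}, this requires $\aleph_{2n+2}$
pairwise eventually different functions from $\omega_{2n}$ to $\omega_{2n}$
for every $n<\omega$.
\end{problem}

\end{document}
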